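\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[Exact Dispersion Estimates]{Exact Dispersion Estimates for Discrete Laguerre Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the norm of the evolution group $\exp(-\mathrm{i}tH_\alpha)$ of the discrete Laguerre operator from $\ell^1$ to $\ell^\infty$ for every $\alpha>-1$ and every $t$. Its square is the largest probability of a negative binomial distribution. For $\alpha=0$ we also compute the norm from $\ell^1$ to $\ell^q$ for every $q$. The proofs rest on a comparison lemma for first order systems, which also shows that the maximum of a weighted Jacobi polynomial does not increase with the degree.
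\end{abstract}

\maketitle

\section{Introduction}

This note deals with the decay of solutions of the discrete Schr\"odinger equation
\be\label{Schr}
\I\dot\psi(t,n)=H_\alpha\psi(t,n),\quad (t,n)\in\R\times\N_0.
\ee
Here $\alpha>-1$, and $H_\alpha$ is the self-adjoint Jacobi operator in $\ell^2(\N_0)$ whose nonzero matrix entries are
\[
H_\alpha(n,n)=2n+1+\alpha,\quad H_\alpha(n,n+1)=H_\alpha(n+1,n)=\sqrt{(n+1)(n+1+\alpha)}.
\]
Its generalized eigenfunctions are given by the Laguerre polynomials $L_n^{(\alpha)}$. Equation \eqref{Schr} is the linear part of models for noncommutative solitons, and its dispersive properties enter their stability analysis (see \cite{ks,kkt} and the references there).

For $\alpha=0$, Krueger and Soffer \cite{ks} obtained decay of order $t^{-1}$ in weighted spaces. Kostenko and Teschl \cite{kt} removed the weights and found that
\be\label{eq:kt}
\|\E^{-\I tH_0}\|_{\ell^1\to\ell^\infty}=(1+t^2)^{-1/2}.
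\ee
Koornwinder, Kostenko and Teschl \cite{kkt} showed that the right-hand side remains an upper bound for all $\alpha\in\N_0$. They also conjectured an inequality for Jacobi polynomials which extends this bound to all $\alpha\ge0$. That conjecture was recently proved by Li \cite{li}, who obtained
\be\label{eq:li}
\|\E^{-\I tH_\alpha}\|_{\ell^1\to\ell^\infty}\
\begin{cases}=(1+t^2)^{-(1+\alpha)/2},&-1<\alpha\le0,\\ \le(1+t^2)^{-1/2},&\alpha>0,\end{cases}
\ee
and showed that the order $|t|^{-1}$ is correct for $\alpha>0$. The value of the norm for $\alpha>0$ is left open in \cite{li}, where the lowest row of the kernel is singled out as the basis of an extremal conjecture.

Our first result says that the largest entry of the kernel always lies in that row. This determines the norm for all values of the parameters.

\begin{theorem}\label{thm:main}
Let $\alpha>-1$, $t\in\R$ and $k=\lfloor\max(\alpha,0)\,t^2\rfloor$. Then
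\be\label{eq:main}
\|\E^{-\I tH_\alpha}\|_{\ell^1\to\ell^\infty}=\big|\E^{-\I tH_\alpha}(0,k)\big|
=\binom{k+\alpha}{k}^{1/2}\frac{|t|^k}{(1+t^2)^{(k+1+\alpha)/2}}.
\ee
In particular, if $\alpha>0$, then $\sqrt{1+t^2}\,\|\E^{-\I tH_\alpha}\|_{\ell^1\to\ell^\infty}$ decreases from $1$ to $\big(\alpha^\alpha\E^{-\alpha}/\Gamma(\alpha+1)\big)^{1/2}$ as $|t|$ runs from $0$ to $\infty$.
\end{theorem}

Here and below $0^0=1$. For $\alpha\le0$ this is the first line of \eqref{eq:li}, for which we give a new short proof. The second result exhibits \eqref{eq:kt} as the endpoint $q=\infty$ of a family of identities.

\begin{theorem}\label{thm:lq}
For $2\le q<\infty$ and $t\in\R$,
\be\label{eq:lq}
\|\E^{-\I tH_0}\|_{\ell^1\to\ell^q}=\big((1+t^2)^{q/2}-|t|^q\big)^{-1/q}.
\ee
For $1\le q<2$ and $t\ne0$ the norm is infinite.
\end{theorem}

Interpolation between \eqref{eq:kt} and unitarity gives the right order of decay in \eqref{eq:lq}, but misses the factor $(2/q)^{1/q}$ as $t\to\infty$. In that limit \eqref{eq:lq} corresponds to $\int_0^\infty|\E^{-s/2}L_n(s)|^qds\le2/q$, a special case of Lieb's bound for ambiguity functions \cite{lieb}. The recent noncommutative Hausdorff--Young and Young inequalities \cite{qx,young} belong to the same circle of problems. We do not use them and have not examined whether they offer another route to \eqref{eq:lq}.

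Both theorems are statements about the functions
\[
g_n^{(\alpha,\beta)}(x)=\left(\frac{n!\,\Gamma(n+\alpha+\beta+1)}{\Gamma(n+\alpha+1)\Gamma(n+\beta+1)}\right)^{1/2}(1-x)^{\alpha/2}x^{\beta/2}P_n^{(\alpha,\beta)}(2x-1).
\]
These are the weighted Jacobi polynomials of Haagerup and Schlichtkrull \cite{hs}, moved to the interval $(0,1)$. Indeed, by \cite[Theorem 3.1]{kkt} the kernel is symmetric, and for $\alpha>-1$ and $n\le m$,
\be\label{eq:kernel}
\big|\E^{-\I tH_\alpha}(n,m)\big|^2=(1-x)\,g_n^{(\alpha,m-n)}(x)^2,\qquad x=\frac{t^2}{1+t^2}.
\ee
On the way we prove the following sharp inequality.

\begin{theorem}\label{thm:jacobi}
Let $\alpha,\beta\ge0$. Then $\max_{[0,1]}|g_n^{(\alpha,\beta)}|$ is a nonincreasing function of $n\in\N_0$. In particular, for all $n\in\N_0$ and $x\in[0,1]$,
\be\label{eq:mu}
g_n^{(\alpha,\beta)}(x)^2\le\mu(\alpha,\beta):=\frac{\Gamma(\alpha+\beta+1)}{\Gamma(\alpha+1)\Gamma(\beta+1)}\,\frac{\alpha^\alpha\beta^\beta}{(\alpha+\beta)^{\alpha+\beta}},
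\ee
and equality is attained for $n=0$.
\end{theorem}

For comparison, the inequality proved in \cite{hs} for integer parameters, conjectured in \cite{kkt} for all $\alpha,\beta\ge0$, and established in \cite{li} is
\be\label{eq:kkt}
g_n^{(\alpha,\beta)}(x)^4\le\frac{(n+1)(n+\alpha+\beta+1)}{(n+\alpha+1)(n+\beta+1)}.
\ee
The right-hand side is nondecreasing in $n$. Hence Theorem~\ref{thm:jacobi} reduces \eqref{eq:kkt} to the case $n=0$, and \eqref{eq:mu} is at least as strong as \eqref{eq:kkt} in every degree.

The idea of comparing the extrema of two consecutive degrees by means of differentiation formulas goes back to Szeg\H{o}, Todd and Sz\'asz \cite{sz50,todd,szasz}; see \cite{cas} for recent work. Lemma~\ref{lem:comp} below is a variant of it. We also use Sonin's classical argument \cite[\S7.31]{sz}, which plays a central role in \cite{li} as well. Theorem~\ref{thm:jacobi} alone does not give Theorem~\ref{thm:main}, because the maxima of different entries occur at different times. The additional ingredient is that, after multiplication by $x^{1/4}$, neighboring entries of the kernel satisfy a system of the same type.

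The next section is arranged as follows. We first prove the comparison lemma and deduce Theorem~\ref{thm:jacobi}. Then we estimate the lowest row from below (Lemma~\ref{lem:M}) and the other rows from above (Lemmas~\ref{lem:inner} and~\ref{lem:outer}), which yields Theorem~\ref{thm:main}. Theorem~\ref{thm:lq} is proved last.

\section{Proof of the main results}

Throughout, $z(u)$ denotes the largest zero of a function $u$ in $(0,1)$. We consider systems
\be\label{eq:sys}
\rho u'=-hu+av,\qquad \rho v'=hv-au
\ee
on $(0,1)$, where $a>0$ is a constant, $\rho>0$ is continuous, and $h$ is real and continuously differentiable.

\begin{lemma}\label{lem:comp}
Let $(u,v)$ be a real solution of \eqref{eq:sys} with $u$ and $v$ positive near $1$.
\begin{itemize}
\item[(i)] If $h'\ge0$ on an open interval $I\subseteq(0,1)$ and $uv\to0$ at both ends of $I$, then $\sup_I|u|\le\sup_I|v|$.
\item[(ii)] If $v$ has a zero, then so does $u$, and $z(v)<z(u)$. Suppose in addition that $0\le c<z(v)$, that $uv\to0$ at $c$, that $h'\ge0$ on $(c,1)$, and that $h(z(v))\ge0$. Then
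\[
\sup_{(c,z(u))}|u|\le\sup_{(c,z(v))}|v|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $w=uv$ and $S=u^2+v^2$. By \eqref{eq:sys},
\[
\rho w'=a(v^2-u^2),\qquad aS'=2hw'.
\]
It suffices to bound $|u(\xi_0)|$ at points $\xi_0\in I$ where $u^2>v^2$, that is, where $w'<0$. By continuity we may assume that $w_0:=w(\xi_0)\ne0$.

If $w_0>0$, then $w>w_0$ immediately to the left of $\xi_0$. Since $w$ tends to $0$ at the left end of $I$, there is a nearest point $\xi_1<\xi_0$ in $I$ with $w(\xi_1)=w_0$. If $w_0<0$, then $w<w_0$ immediately to the right of $\xi_0$, and we take the nearest such point $\xi_1>\xi_0$. In both cases $w'(\xi_1)\ge0$, so $v(\xi_1)^2\ge u(\xi_1)^2$. Moreover, integration by parts gives in both cases
\[
a\big(S(\xi_1)-S(\xi_0)\big)=2\int_{\xi_1}^{\xi_0}h'(x)\big(w(x)-w_0\big)dx\ge0.
\]
Since $2\max(u^2,v^2)=S+\sqrt{S^2-4w^2}$, it follows that $v(\xi_1)^2\ge u(\xi_0)^2$.

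(ii) By uniqueness, $u$ and $v$ have no common zero. At $z(v)$ we have $-au=\rho v'\ge0$, so $u(z(v))<0$. At any zero of $u$ in $(z(v),1)$ we have $\rho u'=av>0$. Thus $u$ has exactly one zero there, and $u<0<v$ on $(z(v),z(u))$. Under the additional assumptions $h\ge0$ on this interval, so $u'>0$ and $|u|$ decreases on it. It remains to apply (i) with $I=(c,z(v))$.
\end{proof}

We shall apply this to two families. To describe the second one, let $\sigma_n=\binom{n+\alpha}{n}^{1/2}$ and put, for $n,m\in\N_0$,
\be\label{eq:f}
f_{n,m}(x)=\sigma_n\sigma_m\,x^{\frac{m-n}2+\frac14}(1-x)^{\frac\alpha2}\,{}_2F_1(-n,m+\alpha+1;\alpha+1;1-x).
\ee
Euler's transformation shows that $f_{n,m}=f_{m,n}$, and by \cite[(4.21.2)]{sz},
\[
f_{n,m}(x)=x^{1/4}g_n^{(\alpha,m-n)}(x),\quad n\le m.
\]
All these functions are positive near $1$. Since $P_1^{(\alpha,\beta)}(2x-1)=(\alpha+\beta+2)x-\beta-1$, we have
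\be\label{eq:zeros}
z\big(g_1^{(\alpha,\beta)}\big)=\frac{\beta+1}{\alpha+\beta+2},\qquad z(f_{1,m})=\frac{m}{m+\alpha+1}\quad(m\ge1).
\ee

\begin{lemma}\label{lem:sys}
Let $\alpha>-1$ and $n\in\N$.
\begin{itemize}
\item[(i)] For $\beta\ge0$ and $L=2n+\alpha+\beta$, the pair $u=g_n^{(\alpha,\beta)}$, $v=g_{n-1}^{(\alpha,\beta)}$ solves \eqref{eq:sys} with $\rho=x(1-x)$ and
\[
h=\frac L4(2x-1)-\frac{\beta^2-\alpha^2}{4L},\qquad a=\frac{\sqrt{n(n+\alpha)(n+\beta)(n+\alpha+\beta)}}{L}.
\]
\item[(ii)] For $m\in\N_0$, the pair $u=f_{n,m}$, $v=f_{n-1,m}$ solves \eqref{eq:sys} with $\rho=2\sqrt x\,(1-x)$ and
\[
h=\Big(n+m+\alpha+\frac12\Big)\sqrt x-\frac{m-n+\frac12}{\sqrt x},\qquad a=2\sqrt{n(n+\alpha)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \cite[(4.5.7)]{sz}, the polynomials $P_j=P_j^{(\alpha,\beta)}(s)$ satisfy
\begin{align*}
L(1-s^2)P_n'&=n(\alpha-\beta-Ls)P_n+2(n+\alpha)(n+\beta)P_{n-1},\\
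L(1-s^2)P_{n-1}'&=(n+\alpha+\beta)\big((\alpha-\beta+Ls)P_{n-1}-2nP_n\big).
\end{align*}
Now set $s=2x-1$ and insert the weight. The squared normalizing factors of $u$ and $v$ have the ratio $n(n+\alpha+\beta)/((n+\alpha)(n+\beta))$, which makes the two off-diagonal coefficients equal to $\pm a$.

(ii) Let $F_n(x)$ be the hypergeometric factor in \eqref{eq:f}. The formulas raising and lowering the first parameter of ${}_2F_1$ (see \cite[\S15.5]{dlmf}) read
\begin{align*}
(1-x)F_n'+nF_n&=nF_{n-1},\\
x(1-x)F_{n-1}'+\big(m-n+1-(m+\alpha+1)x\big)F_{n-1}&=-(n+\alpha)F_n.
\end{align*}
As $\sigma_n^2/\sigma_{n-1}^2=(n+\alpha)/n$, these are the two equations in \eqref{eq:sys}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
If $\alpha,\beta>0$, monotonicity follows from Lemma~\ref{lem:sys}\,(i) and Lemma~\ref{lem:comp}\,(i) with $I=(0,1)$. The maximum of $g_0^{(\alpha,\beta)}(x)^2$ is attained at $x=\beta/(\alpha+\beta)$ and equals $\mu(\alpha,\beta)$. If $\alpha\beta=0$, then \eqref{eq:mu} follows by continuity in the parameters. In this case $\mu=1$, and this value is attained at an endpoint for every $n$.
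\end{proof}

Next we turn to the lowest row. Set
\[
M(x)=\max_{k\in\N_0}g_0^{(\alpha,k)}(x)^2=\max_{k\in\N_0}\binom{k+\alpha}{k}(1-x)^\alpha x^k,\quad 0<x<1.
\]
The $k$-th term is $(k+\alpha)x/k$ times the preceding one. With $x=t^2/(1+t^2)$, this factor is at least $1$ exactly when $k\le\alpha t^2$. So the maximum is attained at the index $k$ of Theorem~\ref{thm:main}. In particular, $M(x)=(1-x)^\alpha$ if $\alpha\le0$. For $\alpha>0$ we write
\[
x_k=\frac{k}{\alpha+k},\qquad B_\alpha=\frac{\alpha^\alpha}{(\alpha+1)^{\alpha+1/2}}.
\]

\begin{lemma}\label{lem:M}
\begin{itemize}
\item[(i)] On $(0,\infty)^2$ the function $\mu$ is symmetric and decreasing in each variable.
\item[(ii)] If $\alpha>0$, then $M$ is decreasing, $M(x_k)=\mu(\alpha,k)$ for $k\in\N$, and
\be\label{eq:Mlow}
\sqrt x\,M(x)\ge B_\alpha,\quad x_1\le x<1.
\ee
\end{itemize}
\end{lemma}

\begin{proof}
We have $\partial_\beta\log\mu(\alpha,\beta)=\omega(\alpha+\beta)-\omega(\beta)$, where (see \cite[\S5.9]{dlmf})
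\[
\omega(y)=\frac{\Gamma'(y+1)}{\Gamma(y+1)}-\log y=\int_0^\infty\Big(\frac1s-\frac1{\E^s-1}\Big)\E^{-ys}ds.
\]
The expression in parentheses lies between $0$ and $1/2$. Hence $\omega(y)$ decreases and $\omega(y)-1/(2y)$ increases. The first fact gives (i). The second shows that $\sqrt{\beta/(\alpha+\beta)}\,\mu(\alpha,\beta)$ increases with $\beta$.

On $[x_k,x_{k+1}]$ the function $M$ coincides with $g_0^{(\alpha,k)}(x)^2$, which attains its maximum $\mu(\alpha,k)$ at $x_k$ and decreases afterwards. Moreover, $\sqrt x\,M(x)$ is log-concave on this interval, so its minimum there is taken at an endpoint. For $x\ge x_1$ we therefore get
\[
\sqrt x\,M(x)\ge\inf_{k\ge1}\sqrt{x_k}\,\mu(\alpha,k)=\sqrt{x_1}\,\mu(\alpha,1)=B_\alpha.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:inner}
Let $-1<\alpha\le0$, $\beta>0$ and $n\in\N$. Then
\[
g_n^{(\alpha,\beta)}(x)^2\le\mu(1,\beta)=\Big(\frac\beta{\beta+1}\Big)^\beta,\qquad 0<x\le z\big(g_n^{(\alpha,\beta)}\big).
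\]
\end{lemma}

\begin{proof}
Write $z_n=z(g_n^{(\alpha,\beta)})$, so that $z_1<z_2<\dotsb$. For $n\ge2$, the function $h$ of Lemma~\ref{lem:sys}\,(i) is increasing, and by \eqref{eq:zeros},
\[
4L\,h(z_{n-1})\ge4L\,h(z_1)=(\beta-\alpha)\Big(\frac{L^2}{\alpha+\beta+2}-\alpha-\beta\Big)>0.
\]
Thus Lemma~\ref{lem:comp}\,(ii) with $c=0$ reduces the claim to $n=1$. Put $p=\alpha+2>1$ and $x=z_1y$ with $0<y<1$. Since $\alpha\le0$, we have $(1-x)^\alpha\le(1-y)^\alpha$, and so
\[
g_1^{(\alpha,\beta)}(x)^2\le p\,z_1^{\beta+1}\frac{\Gamma(p+\beta+1)}{\Gamma(p+1)\Gamma(\beta+1)}\,y^\beta(1-y)^p\le p\,z_1^{\beta+1}\mu(p,\beta).
\]
By Bernoulli's inequality, $z_1^{-\beta-1}=\big(1+\frac{p-1}{\beta+1}\big)^{\beta+1}\ge p$. Finally, $\mu(p,\beta)\le\mu(1,\beta)$ by Lemma~\ref{lem:M}\,(i).
\end{proof}

The following estimate matches \eqref{eq:Mlow} and is the main step.

\begin{lemma}\label{lem:outer}
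Let $\alpha>0$, $n\in\N$ and $\beta\in\N_0$. Then
\[
\sqrt x\,g_n^{(\alpha,\beta)}(x)^2\le B_\alpha,\quad x_\beta\le x<1.
\]
\end{lemma}

\begin{proof}
For $n,m\in\N$ let $O_{n,m}=O_{m,n}$ be the maximum of $f_{n,m}^2$ on $[z(f_{n,m}),1]$.

\emph{Step 1: $f_{n,m}^2\le O_{n,m}$ on $[x_\beta,1)$, where $m=n+\beta$.}
Let $u=f_{n,m}$, $O=O_{n,m}$ and $D=\rho\frac d{dx}$, with $\rho$, $h$, $a$ as in Lemma~\ref{lem:sys}\,(ii). Eliminating $v$ from \eqref{eq:sys} gives $D^2u+Qu=0$, where
\[
Q=a^2-h^2+Dh=\mathrm{const}-A(A+1)x-\frac{\beta^2-\frac14}{x},\qquad A=n+m+\alpha+\frac12.
\]
Since $A>\alpha+\beta$, we have $Q'<0$ for $x>x_\beta$. The function
\[
W=(Du)^2+Q\,(u^2-O)
\]
satisfies $W'=Q'(u^2-O)$, and it vanishes at a point $\xi_2\in(z(u),1)$ where $u^2$ attains the value $O$.

Suppose that $u^2>O$ somewhere in $[x_\beta,z(u))$, and let $\xi_1$ be the last point before $z(u)$ with $u^2=O$. Then $\xi_1>x_\beta$. On $[\xi_1,\xi_2]$ we have $u^2\le O$, with strict inequality near $z(u)$. Hence $W(\xi_1)<W(\xi_2)=0$. This contradicts $W(\xi_1)=(Du)(\xi_1)^2\ge0$.

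\emph{Step 2: $O_{n,m}\le O_{1,1}$.}
In Lemma~\ref{lem:sys}\,(ii), $h'$ has the sign of
\be\label{eq:hprime}
\Big(n+m+\alpha+\frac12\Big)x+m-n+\frac12.
\ee
For $2\le n\le m$ this is positive. We apply Lemma~\ref{lem:comp}\,(i) to $u=f_{n,m}$ and $v=f_{n-1,m}$ on $I=(z(u),1)$, noting that $uv\to0$ at $1$ because $\alpha>0$. Since $z(v)<z(u)$, we obtain $O_{n,m}\le O_{n-1,m}$. Thus $O_{n,m}\le O_{1,m}$.

Next let $m\ge2$ and take $u=f_{m,1}$, $v=f_{m-1,1}$. Now \eqref{eq:hprime} becomes $(m+\alpha+\frac32)x-m+\frac32$, which is positive for $x\ge z(u)=m/(m+\alpha+1)$. The same argument therefore gives $O_{1,m}\le O_{1,m-1}$.

\emph{Step 3: $O_{1,1}\le B_\alpha$.}
For $1/(\alpha+2)\le x\le1$ put
\[
X=\frac{(\alpha+2)x-1}{\alpha+1},\qquad Y=\frac{x+4X}5=1-\frac{\alpha+\frac95}{\alpha+1}(1-x).
\]
Both lie in $[0,1]$, and $x^{1/2}X^2\le Y^{5/2}$ by the inequality of arithmetic and geometric means. Hence
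\[
f_{1,1}(x)^2=(\alpha+1)^2x^{1/2}X^2(1-x)^\alpha\le(\alpha+1)^2\Big(\frac{\alpha+1}{\alpha+\frac95}\Big)^\alpha Y^{5/2}(1-Y)^\alpha.
\]
Maximizing over $Y$, we find $O_{1,1}\le B_\alpha\E^{\phi(\alpha)}$ with
\[
\phi(\alpha)=\frac52\log\frac52-\Big(\alpha+\frac52\Big)\log\frac{\alpha+\frac52}{\alpha+1}-\alpha\log\frac{\alpha+\frac95}{\alpha+1}.
\]
Differentiation gives
\begin{align*}
\phi'(\alpha)&=\frac1{2(\alpha+1)}+\frac{9}{5\alpha+9}-\log\frac{(\alpha+\frac52)(\alpha+\frac95)}{(\alpha+1)^2},\\
\phi''(\alpha)&=-\frac{\alpha^2-38\alpha+9}{100\,(\alpha+1)^2(\alpha+\frac95)^2(\alpha+\frac52)}.
\end{align*}
So $\phi'$ starts at $\phi'(0)=\frac32-\log\frac92<0$, decreases, then increases, and finally decreases to $\phi'(\infty)=0$. It therefore changes sign exactly once, from negative to positive. Since $\phi(0)=0$ and $\phi(\infty)=\frac52\log\frac52-\frac{23}{10}<0$, we conclude that $\phi<0$ on $(0,\infty)$. (Here $\log\frac92=1.504\ldots$ and $\log\frac52=0.916\ldots$.)
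\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $t=0$ is trivial, so let $0<x<1$. The norm in question is the supremum of the moduli of the entries of the kernel. By \eqref{eq:kernel}, the identity \eqref{eq:main} is thus equivalent to
\be\label{eq:goal}
g_n^{(\alpha,\beta)}(x)^2\le M(x),\quad n\in\N,\ \beta\in\N_0.
\ee

Suppose first that $\alpha>0$. There are three cases.
\begin{itemize}
\item[(a)] $x\ge\max(x_1,x_\beta)$. Then \eqref{eq:goal} follows from Lemma~\ref{lem:outer} and \eqref{eq:Mlow}.
\item[(b)] $\beta\ge1$ and $x\le x_\beta$. By Theorem~\ref{thm:jacobi} and Lemma~\ref{lem:M},
\[
g_n^{(\alpha,\beta)}(x)^2\le\mu(\alpha,\beta)=M(x_\beta)\le M(x).
\]
\item[(c)] $\beta=0$ and $x\le x_1$. Then $M(x)=(1-x)^\alpha$. All zeros of $P_n^{(\alpha,0)}(2x-1)$ lie in $(0,1)$. Up to the smallest of them its modulus decreases from $|P_n^{(\alpha,0)}(-1)|=1$, which gives \eqref{eq:goal} there. Beyond the smallest zero we use the symmetry of the Jacobi polynomials and Lemma~\ref{lem:inner}:
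\[
g_n^{(\alpha,0)}(x)^2=g_n^{(0,\alpha)}(1-x)^2\le\mu(1,\alpha)=M(x_1)\le M(x).
\]
\end{itemize}
The last assertion of the theorem holds because $M$ is decreasing, $M(0+)=1$, and $M(x_k)=\mu(\alpha,k)\to\alpha^\alpha\E^{-\alpha}/\Gamma(\alpha+1)$ as $k\to\infty$.

Now let $-1<\alpha\le0$, so that $M(x)=(1-x)^\alpha\ge1$. For $\beta=0$, \eqref{eq:goal} is the classical bound $|P_n^{(\alpha,0)}|\le1$ on $[-1,1]$, see \cite[Theorem 7.32.1]{sz}. For $\beta\ge1$ and $x\le z(g_n^{(\alpha,\beta)})$ it follows from Lemma~\ref{lem:inner}. To the right of this zero, $(1-x)^{-\alpha/2}g_n^{(\alpha,\beta)}(x)$ increases from $0$ to $\sigma_n\sigma_{n+\beta}\le1$.
\end{proof}

From now on $\alpha=0$. We fix $n\in\N$ and $x=t^2/(1+t^2)\in(0,1)$, and put
\[
y_m=\frac{|\E^{-\I tH_0}(n,m)|^2}{1-x}=\frac{f_{n,m}(x)^2}{\sqrt x},\quad m\in\N_0.
\]
By unitarity, $\sum_my_m=1/(1-x)=\sum_kx^k$.

\begin{lemma}\label{lem:entries}
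\begin{itemize}
\item[(i)] If $x\ge\frac12$, then $y_m\le\max(0.31,\,x^{3m+1})$ for all $m\in\N_0$.
\item[(ii)] If $x\le\frac12$, then $y_m\le\max(\frac12,(1-x)^4)$ for all $m\in\N_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $m$ \emph{outer} if $m=0$ or $x\ge z(f_{n,m})$, and \emph{inner} otherwise. We claim that
\be\label{eq:outer}
y_m\le x^{n+m+2nm}\le x^{3m+1}\quad\text{if $m$ is outer}.
\ee
Indeed, let $j=\min(n,m)$ and $l=\max(n,m)$. Then $y_m=x^{l-j}F(x)^2$, where
\[
F(x)={}_2F_1(-j,l+1;1;1-x)=\prod_{i=1}^j\big(1-s_i(1-x)\big).
\]
Here $s_i>1$, as the zeros of $F$ lie in $(0,1)$, and $\sum_is_i=F'(1)=j(l+1)$. If $m$ is outer, the $i$-th factor lies in $[0,x^{s_i}]$ by Bernoulli's inequality. This proves \eqref{eq:outer}.

(i) For $2\le j\le l$ we apply Lemma~\ref{lem:comp}\,(ii) with $c=0$ to $u=f_{j,l}$, $v=f_{j-1,l}$. This is permitted since $h'>0$ and $z(v)\ge z(f_{1,l})=l/(l+1)$, whereas $h$ vanishes at $(l-j+\frac12)/(l+j+\frac12)<l/(l+1)$. Hence for inner $m$, with $l=\max(n,m)$ and $b=l+\frac12$,
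\begin{align*}
\sqrt x\,y_m\le I_l&:=\max_{0\le s\le l/(l+1)}s^{l-1/2}\big(l-(l+1)s\big)^2\\
&\phantom{:}=4\left(\frac{b-\frac12}{b+\frac12}\right)^b\left(\frac{b-1}{b+1}\right)^b\frac{b^2-\frac14}{b^2-1}.
\end{align*}
One computes $I_1=0.202\ldots$ and $I_2=0.199\ldots$. For $l\ge3$, the inequality $\big(\frac{b-d}{b+d}\big)^b\le\E^{-2d}$, valid for $0<d<b$, gives $I_l\le4\E^{-3}\cdot\frac{16}{15}<0.213$. Thus $y_m<0.213\sqrt2<0.31$ for inner $m$.

(ii) Let $m\ne n$. Then $y_m\le x\le\frac12$ if $m$ is outer, and $y_m\le\mu(1,|m-n|)\le\mu(1,1)=\frac12$ by Lemma~\ref{lem:inner} if $m$ is inner.

It remains to consider $y_n=P_n(2x-1)^2$, where $P_n$ is the Legendre polynomial. This expression is invariant under $x\mapsto1-x$. Let $z_n=z(g_n^{(0,0)})$. If $1-x\ge z_n$, then \eqref{eq:outer}, applied at the point $1-x$, gives $y_n\le(1-x)^4$. Otherwise $n\ge2$ and $\frac12\le1-x<z_n$. The product $g_j^{(0,0)}g_{j-1}^{(0,0)}$ vanishes at $\frac12$, so Lemma~\ref{lem:comp}\,(ii) with $c=\frac12$, applied for $j=n,\dots,3$, yields
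\[
y_n\le\sup_{(1/2,z_2)}\big(g_2^{(0,0)}\big)^2=\tfrac14.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lq}]
The norm is the supremum of the $\ell^q$ norms of the rows of the kernel. Again we may assume $t\ne0$. By \cite[Theorem 1.3]{kt},
\[
|\E^{-\I tH_0}(n,m)|\le C|t|^{-1/2}(n+m+1)^{-1/4}.
\]
So the rows are unit vectors in $\ell^2$ which tend to $0$ in $\ell^\infty$ as $n\to\infty$. Their $\ell^q$ norms are therefore unbounded if $q<2$.

The case $q=2$ is unitarity. Let $r=q/2>1$. The squared moduli in the lowest row are $(1-x)x^k$, and the $\ell^q$ norm of this row is the right-hand side of \eqref{eq:lq}. Thus we have to show that, for every $n\in\N$,
\be\label{eq:goalq}
\sum_my_m^r\le\sum_kx^{kr}.
\ee
For $\theta>0$ let $\Phi(y)=y^r-\theta^{r-1}y$. Since $\sum y_m=\sum x^k$, the inequality \eqref{eq:goalq} is equivalent to $\sum\Phi(y_m)\le\sum\Phi(x^k)$. Note that $\Phi\le0$ on $[0,\theta]$, that $\Phi$ increases on $[\theta,\infty)$, and that
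\be\label{eq:Phi}
\Phi(x^k)\ge(r-1)\theta^{r-1}\lambda(k),\qquad\lambda(k):=x^k\log(x^k/\theta).
\ee
Moreover,
\be\label{eq:tail}
\sum_{k\ge j}\lambda(k)=\frac{x^j}{1-x}\log\frac{\gamma x^j}{\theta},\qquad\gamma:=x^{x/(1-x)}.
\ee
As a function of $x\in(0,1)$, $\gamma$ decreases from $1$ to $1/\E$, and $\gamma=\frac12$ at $x=\frac12$.

\emph{The case $x\ge\frac12$.}
Take $\theta=0.31$ and $E=\{k\in3\N_0+1:x^k>\theta\}$. By Lemma~\ref{lem:entries}\,(i), $\sum_m\Phi(y_m)\le\sum_{k\in E}\Phi(x^k)$. In view of \eqref{eq:Phi}, it suffices to prove that $\sum_{k\notin E}\lambda(k)\ge0$.

Let $\Sigma=\sum\lambda(k)$, and let $\Sigma_\pm$ be the sums of the positive and negative parts $\lambda_\pm$, so that $\Sigma=\Sigma_+-\Sigma_-$. Let $j$ be the first index with $x^j\le\theta$, and write $x^j=\theta\E^{-\delta}$ with $\delta\ge0$. From \eqref{eq:tail} and $\gamma\ge1/\E$ we get
\[
(1-x)\Sigma\ge-1-\log\theta>0.17,\qquad(1-x)\Sigma_-\le\theta\E^{-\delta}(\delta+1)\le0.31.
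\]
The function $\lambda_+$ is convex in $k$, being a nondecreasing convex function of $x^k$. Hence $\lambda_+(3m+1)$ is at most the mean of $\lambda_+$ over $3m$, $3m+1$, $3m+2$, and so $\sum_{k\in E}\lambda(k)\le\Sigma_+/3$. Consequently
\[
\sum_{k\notin E}\lambda(k)\ge\Sigma-\frac{\Sigma_+}3=\frac{2\Sigma-\Sigma_-}{3}>0.
\]

\emph{The case $\frac1{20}\le x\le\frac12$.}
We have $-\log x\le4(1-x)$ on $[\frac1{20},1]$, by convexity and inspection of the endpoints. Therefore $(1-x)^4\le\E^{-4x}\le\gamma$. Since also $\gamma\ge\frac12$, Lemma~\ref{lem:entries}\,(ii) gives $y_m\le\gamma$ for all $m$. With $\theta=\gamma$, it follows from \eqref{eq:Phi} and \eqref{eq:tail} that $\sum\Phi(y_m)\le0\le\sum\Phi(x^k)$.

\emph{The case $x<\frac1{20}$.}
Consider the probability vectors $p_m=(1-x)y_m$ and $\pi_k=(1-x)x^k$, and put $\varepsilon=4x<\frac15$. By Lemma~\ref{lem:entries}\,(ii), $p_m\le(1-x)^5\le1-\varepsilon$ for all $m$. Thus $p$ is majorized by $(1-\varepsilon,\varepsilon)$, and
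\[
\sum_mp_m^r\le(1-\varepsilon)^r+\varepsilon^r.
\]
Choose $c_0\in\R$ and $c_1>0$ such that $y^{r-1}=c_0+c_1\log y$ at $y=\varepsilon$ and at $y=1-\varepsilon$. Since $y^{r-1}$ is a convex function of $\log y$, we have $y^{r-1}\ge c_0+c_1\log y$ outside $(\varepsilon,1-\varepsilon)$, and in particular at every $\pi_k$. Hence
\[
\sum_k\pi_k^r-(1-\varepsilon)^r-\varepsilon^r\ge c_1\Big(\sum_k\pi_k\log\pi_k-(1-\varepsilon)\log(1-\varepsilon)-\varepsilon\log\varepsilon\Big).
\]
Put $\Lambda=-\log x>2.9$. Then $-\varepsilon\log\varepsilon=4x(\Lambda-\log4)$, while
\[
-\sum_k\pi_k\log\pi_k=-\log(1-x)+\frac{x\Lambda}{1-x}\le\frac{20}{19}\,x\,(1+\Lambda)<4x(\Lambda-\log4).
\]
So the expression in large parentheses is positive, and $\sum p_m^r\le\sum\pi_k^r$. This is \eqref{eq:goalq}.
\end{proof}

\begin{remark}
By duality, \eqref{eq:lq} is also the norm of $\E^{-\I tH_0}$ from $\ell^p$ to $\ell^\infty$, where $1/p+1/q=1$. Theorems~\ref{thm:main} and~\ref{thm:lq} suggest that the lowest row has the largest $\ell^q$ norm for all $\alpha>-1$ and all $q\ge2$. Apart from the trivial case $q=2$, we have proved this only when $q=\infty$ or $\alpha=0$. We have not determined the norms from $\ell^p$ to $\ell^q$ for $1<p<2<q<\infty$.
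\end{remark}

\begin{thebibliography}{99}

\bibitem{cas}
K.~Castillo, \emph{A proof of the Szeg\H{o} conjecture on Jacobi extrema}, arXiv:2608.01404.

\bibitem{hs}
U.~Haagerup and H.~Schlichtkrull, \emph{Inequalities for Jacobi polynomials}, Ramanujan J. {\bf 33}, 227--246 (2014).

\bibitem{kkt}
T.~Koornwinder, A.~Kostenko, and G.~Teschl, \emph{Jacobi polynomials, Bernstein-type inequalities and dispersion estimates for the discrete Laguerre operator}, Adv. Math. {\bf 333}, 796--821 (2018).

\bibitem{kt}
A.~Kostenko and G.~Teschl, \emph{Dispersion estimates for the discrete Laguerre operator}, Lett. Math. Phys. {\bf 106}, 545--555 (2016).

\bibitem{ks}
A.~J.~Krueger and A.~Soffer, \emph{Dynamics of noncommutative solitons I: Spectral theory and dispersive estimates}, Ann. Henri Poincar\'e {\bf 17}, 1181--1208 (2016).

\bibitem{li}
Y.-T.~Li, \emph{The Koornwinder--Kostenko--Teschl conjecture for Jacobi polynomials and the discrete Laguerre phase transition}, arXiv:2608.30486.

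\bibitem{lieb}
E.~H.~Lieb, \emph{Integral bounds for radar ambiguity functions and Wigner distributions}, J. Math. Phys. {\bf 31}, 594--599 (1990).

\bibitem{dlmf}
F.~W.~J.~Olver et al., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{qx}
H.~Qiu and X.~Xiong, \emph{Noncommutative sharp Hausdorff--Young inequality}, arXiv:2609.10424.

\bibitem{young}
\emph{Quantum sharp Young inequality}, preprint, arXiv:2612.16469.

\bibitem{szasz}
O.~Sz\'asz, \emph{On the relative extrema of the Hermite orthogonal functions}, J. Indian Math. Soc. {\bf 15}, 129--134 (1951).

\bibitem{sz50}
G.~Szeg\H{o}, \emph{On the relative extrema of Legendre polynomials}, Boll. Un. Mat. Ital. (3) {\bf 5}, 120--121 (1950).

\bibitem{sz}
G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\bibitem{todd}
J.~Todd, \emph{On the relative extrema of the Laguerre orthogonal functions}, Boll. Un. Mat. Ital. (3) {\bf 5}, 122--125 (1950).

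\end{thebibliography}

\end{document}
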